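\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\Lap}{\mathcal L}
\newcommand{\rpW}{\rho_{p,W}}
\newcommand{\lW}{\lambda_W}
\newcommand{\Proof}{\smallskip\par\noindent{\em Proof: }}

\title{A short proof of the Matsaev--Sodin asymptotics\\
for the Fourier and Laplace transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Matsaev and Sodin on the decay at
the origin of Fourier transforms of functions from weighted Hardy spaces.
The proof dispenses with their regularity condition, and it gives the
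asymptotics of the extremal quantity itself as well as of its logarithm.

Their companion theorem on the Laplace transform is also proved by an
elementary argument, without the concavity assumption.
\end{abstract}

\section{Main results}

Let $\phi$ be a function on $\R$, with $\phi(0)=\phi(+0)$, such that

\smallskip\noindent (i) {\em $\phi$ is even and $\phi\ge0$;}

\smallskip\noindent (ii) {\em $\phi$ is non-decreasing on $(0,\infty)$, and
$\phi(t)/\log t\to\infty$ as $t\to\infty$;}

\smallskip\noindent (iii) $\int_\R \phi(t)(1+t^2)^{-1}\,dt<\infty$.

\smallskip\noindent
It determines an outer function in the upper half-plane $\C_+$,
\begin{equation}\label{W}
W(z)=\exp\left\{\frac1{\pi i}\int_\R
\left[\frac1{t-z}-\frac t{t^2+1}\right]\phi(t)\,dt\right\},
\end{equation}
with $|W|=e^\phi$ on $\R$. For $1\le p\le\infty$, the space $H^p(W)$
consists of the quotients $f=g/W$, where $g$ lies in the Hardy space $H^p$
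of $\C_+$. The norm of $f$ is $\|g\|_p=\|g\|_{L^p(\R)}$. Put
\[
(\F^{-1}f)(s)=\frac1{\sqrt{2\pi}}\int_\R f(x)e^{-isx}\,dx,
\qquad
\rpW(s)=\sup_{\|f\|_{H^p(W)}\le1}|(\F^{-1}f)(s)|.
\]
Motivated by questions of Dyn'kin, Matsaev and Sodin \cite{MS}
studied\footnote{Hypotheses and statement numbers quoted from \cite{MS} are
those of the arXiv version, which is the version we have used.}
\begin{itemize}
\item {\em the rate at which $\rpW(s)$ tends to zero as $s\to+0$.}
\end{itemize}
Their answer involves the Legendre transform
\[
Q(s)=\sup_{y>0}\big[\log|W(iy)|-sy\big].
\]
They assume (iv), which says that one of the following holds:

\smallskip\noindent (iv-a) {\em $\phi(e^\tau)$ is a convex function of
$\tau$;}

\smallskip\noindent (iv-b) {\em $\phi$ is concave on $(0,\infty)$, and
$t\phi'(t+0)\to\infty$ as $t\to\infty$.}

\smallskip\noindent They also require

\smallskip\noindent (v) $t\phi'(t)
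\big(t^3\int_t^\infty\phi(r)r^{-4}\,dr\big)^{-2/3}\to\infty$
{\em as} $t\to\infty$,

\smallskip\noindent and, for a better remainder,

\smallskip\noindent (vi) $\liminf_{t\to\infty}\log\phi(t)/\log t>0$.

\smallskip
We shall not need (v), and in place of (iv) we use only

\smallskip\noindent (iv$'$) {\em $\phi(t)=\phi(0)+\int_0^t n(r)\,dr/r$ for
$t>0$, where $n\ge0$ and $n(t)\to\infty$ as $t\to\infty$.}

\smallskip\noindent
Either of (iv-a), (iv-b) implies (iv$'$) with $n(t)=t\phi'(t+0)$. In the
case (iv-a) this function is non-decreasing, and it is unbounded by (ii).

\begin{thm}\label{T1}
Assume (i)--(iii) and (iv\/$'$), and let $1\le p\le\infty$. Then, as
$s\to+0$,
\begin{align}
\Big(\F^{-1}\frac1W\Big)(s)&=(1+o(1))\sqrt{Q''(s)}\,e^{-Q(s)},\label{A}\\
\rpW(s)&=(1+o(1))\frac{\sqrt{Q''(s)}\,e^{-Q(s)}}{(4\pi|Q'(s)|)^{1/p}}.
\label{B}
\end{align}
Moreover,
\begin{equation}\label{C}
\log\rpW(s)=-(1+o(1))Q(s),
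\end{equation}
and, if (vi) holds,
\begin{equation}\label{D}
\log\rpW(s)=-Q(s)+O(\log Q(s)).
\end{equation}
\end{thm}

Theorem~1.1 of \cite{MS} consists of \eqref{A}, \eqref{C} and \eqref{D},
under (i)--(v). It is asked there whether (v) is necessary for the last two
relations. Theorem~\ref{T1} shows that it is not.

\medskip
The second result concerns the space $B(W)$ of entire functions $f$ for
which $f(z)/W(z)$ and $\overline{f(\bar z)}/W(z)$ are bounded in $\C_+$. Its
norm is $\sup_\R|f|e^{-\phi}$. These functions have exponential type zero,
so their Laplace transforms extend to $\C\setminus\{0\}$ by the formula
\begin{equation}\label{Lap}
(\Lap f)(se^{i\psi})=e^{-i\psi}\int_0^\infty f(re^{-i\psi})e^{-sr}\,dr,
\qquad s>0.
\end{equation}
Here one looks for
\begin{itemize}
\item {\em the rate of growth, as $s\to+0$, of}
\[
\lW(s)=\sup_{\|f\|_{B(W)}\le1}\ \max_{|\zeta|=s}|(\Lap f)(\zeta)|.
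\]
\end{itemize}

\begin{thm}\label{T2}
Assume (i)--(iii) and (iv-a). Then $\log\lW(s)=(1+o(1))Q(s)$ as $s\to+0$.
If (vi) holds, then $\log\lW(s)=Q(s)+O(\log Q(s))$.
\end{thm}

This is Theorem~1.2 of \cite{MS} with the hypothesis (iv-b) removed.

\medskip
As in \cite{MS}, we integrate along the line through the saddle point. The
simplification comes from the fact that the second derivative of
$\log W(iw)$ is an integral against a measure of constant sign, with a
kernel that hardly changes when $w=(1+o(1))y$. This gives the Gaussian limit
at once. It replaces the cut-off function and the estimates of all higher
derivatives in \cite{MS}, which were the source of (v). A single formula and
dominated convergence then give both bounds for $\rpW$. The two cases of
(iv) are never separated, and $\phi''$ is never used. For
Theorem~\ref{T2} we test on polynomials, and so need neither Domar's
approximation lemma nor the Krein--Akhiezer factorization theorem.

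Several ingredients are borrowed, although all are proved below. The formula
for $q''$ in \eqref{q12}, formula \eqref{vprime}, and the division into two
ranges in Lemma~\ref{tail} come from \cite[Lemmas 3.1 and 3.3]{MS}.
Inequality \eqref{max} is their Corollary~3.3. The idea of factoring an even
power series with non-negative coefficients is also theirs. Passing to the
limit in a rescaled saddle point integral by dominated convergence is a
standard device. Grzywny, Le\.zaj and Trojan \cite[Theorem~3.3]{GLT} use it
to get the analogue of \eqref{A} for densities of subordinators, under a
lower scaling condition. As pointed out in \cite{MS}, the case where $W$ is
a canonical product with zeros on the negative imaginary axis goes back to
Hirschman and Widder \cite[Chapter~V, \S3]{HW}.

\section{An application}

This section is not used in the proofs. Let $\{M_k\}$, $M_0=1$, define a
non-quasianalytic Denjoy--Carleman class. Then
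$\phi(t)=\log\sup_k(|t|^k/M_k)$ satisfies (i)--(iii) and (iv-a). Let
$\delta(s)$ be the supremum of $|g(s)|$ over smooth functions $g$ that are
flat at the origin and satisfy $|g^{(k)}|\le M_k$ on $\R$ for all $k$. By
\cite[Lemma~2.1]{MS},
\[
\sqrt{2\pi}\,\rho_{1,W}(s)\le\delta(s)
\le\frac{es}{\sqrt{2\pi}}\,\rho_{\infty,W}(s).
\]
Theorem~\ref{T1} therefore gives $\log\delta(s)=-(1+o(1))Q(s)$ for every
such class. This includes, for instance, $M_k=e^{k^2}$, for which (v) fails.

\section{Preliminaries}

From now on (i)--(iii) and (iv$'$) are in force. Positive constants $c$ and
$C$ depend only on $\phi$.

\subsection{The exponent and its derivatives}

The function $\log|W|$ is the Poisson integral of $\phi$. For every $N$,
condition (ii) gives $\phi(t)\ge N\log|t+i|-C_N$. Taking Poisson integrals,
we get
\begin{equation}\label{poly}
|W(z)|\ge c_N|z+i|^N,\qquad z\in\C_+.
\end{equation}

Since $\phi$ is even, $W(iw)=e^{q(w)}$ for $\Re w>0$, where
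\begin{equation}\label{q}
q(w)=\frac{2w}\pi\int_0^\infty\frac{\phi(t)\,dt}{t^2+w^2}.
\end{equation}
For $y>0$, substitution of (iv$'$) and Tonelli's theorem give
\[
q(y)=\phi(0)+\frac2\pi\int_0^\infty\arctan\frac yt\,\cdot\frac{n(t)}t\,dt.
\]
As $\arctan(1/t)\ge t/(1+t^2)$, it follows that
\begin{equation}\label{nint}
\int_0^\infty\frac{n(t)\,dt}{1+t^2}<\infty.
\end{equation}
Hence we may differentiate under the integral sign and continue
analytically to $\Re w>0$:
\begin{equation}\label{q12}
q'(w)=\frac2\pi\int_0^\infty\frac{n(t)\,dt}{t^2+w^2},\qquad
q''(w)=-\frac{4w}\pi\int_0^\infty\frac{n(t)\,dt}{(t^2+w^2)^2}.
\end{equation}
Thus $q'>0$ and $q''<0$ on $(0,\infty)$, and both tend to zero at infinity.
Since $\frac4\pi\int_1^\infty(1+t^2)^{-2}dt=\frac12-\frac1\pi>\frac16$, we
obtain from \eqref{q12} and \eqref{q}, respectively,
\begin{align}
y^2|q''(y)|&=\frac4\pi\int_0^\infty\frac{n(yt)\,dt}{(1+t^2)^2}
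\ge\frac16\inf_{t\ge y}n(t),\label{big}\\
q(y)-yq'(y)&=\frac4\pi\int_0^\infty\frac{\phi(yt)\,dt}{(1+t^2)^2}
\ge\frac16\,\phi(y).\label{Qbig}
\end{align}

\subsection{The saddle point}

For small $s>0$, define $y=y(s)$ and $\sigma=\sigma(s)$ by
\[
q'(y)=s,\qquad \sigma=|q''(y)|^{-1/2}.
\]
This notation is kept to the end of the paper, and limits are taken as
$s\to+0$ unless stated otherwise. We have $Q(s)=q(y)-sy$, so that $Q'(s)=-y$
and $Q''(s)=\sigma^2$. Also, by the preceding subsection,
\begin{equation}\label{scales}
y\to\infty,\qquad\sigma\to\infty,\qquad\sigma/y\to0,
\end{equation}
where the last relation follows from \eqref{big}. By \eqref{Qbig},
$Q(s)\ge\phi(y)/6$. Therefore
\begin{equation}\label{logy}
\log y=o(Q(s)),\qquad\text{and under (vi)}\quad\log y=O(\log Q(s)).
\end{equation}
Finally, put
\[
\Delta_s(\xi)=q(y+\sigma\xi)-q(y)-s\sigma\xi,\qquad\Re\xi>-y/\sigma.
\]

\section{Proof of Theorem~\ref{T1}}

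\subsection{The Gaussian limit}

\begin{lemma}\label{gauss}
For each fixed $\xi\in\C$, $\Delta_s(\xi)\to-\xi^2/2$.
\end{lemma}

\Proof Let $|w-y|\le\sigma|\xi|$. By \eqref{scales}, $w/y\to1$, and hence
\[
\left|\frac{t^2+w^2}{t^2+y^2}-1\right|\le\left|\frac{w^2}{y^2}-1\right|\to0
\]
uniformly in $t$ and $w$. By \eqref{q12} and because $n\ge0$, the quotient
$q''(w)/q''(y)$ is an average over $t$ of
$\frac wy\big(\frac{t^2+y^2}{t^2+w^2}\big)^2$. So it tends to $1$ uniformly
in $w$. Taylor's formula now gives
\[
\Delta_s(\xi)=-\xi^2\int_0^1(1-\tau)\,
\frac{q''(y+\tau\sigma\xi)}{q''(y)}\,d\tau\to-\frac{\xi^2}2.\qquad\Box
\]

\subsection{An integrable majorant}

\begin{lemma}\label{tail}
For all small $s$ and all real $\xi$,
$|e^{-\Delta_s(i\xi)}|\le\min(1,9/\xi^2)$.
\end{lemma}

\Proof Write $w=y+ix$ and $v(x)=\Re q(w)$. The function $v$ is even, and
$\Re\Delta_s(i\xi)=v(\sigma\xi)-v(0)$. So it suffices to show that
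$v'(x)\ge0$ for $x\ge0$ and $v'(x)\ge2/x$ for $x\ge3\sigma$. By \eqref{q12},
\begin{equation}\label{vprime}
v'(x)=-\Im q'(w)=\frac{4xy}\pi\int_0^\infty\frac{n(t)\,dt}{|t^2+w^2|^2},
\end{equation}
which proves the first claim.

If $3\sigma\le x\le y$, then $|t^2+w^2|\le2(t^2+y^2)$, and so
\[
v'(x)\ge\frac x4\,|q''(y)|=\frac x{4\sigma^2}\ge\frac2x.
\]
If $x\ge y$, we keep only $t\in[x,x+y]$ in \eqref{vprime}. For these $t$,
\[
|t^2+w^2|^2=\big[(t-x)^2+y^2\big]\big[(t+x)^2+y^2\big]\le2y^2\cdot10x^2.
\]
Hence $v'(x)\ge(5\pi x)^{-1}\inf_{t\ge y}n(t)\ge2/x$ when $s$ is small.
$\Box$

\subsection{Conclusion of the proof}

Let $f=g/W$ with $g\in H^p$. By \eqref{poly} and H\"older's inequality,
$f\in H^1$. The Fourier integral of an $H^1$ function may be moved to any
horizontal line in $\C_+$. We move it to the line $z=iy-\sigma\xi$,
$\xi\in\R$, on which $e^{-isz}/W(z)=e^{-Q(s)-\Delta_s(i\xi)}$. This gives
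\begin{equation}\label{main}
(\F^{-1}f)(s)=\frac{\sigma e^{-Q(s)}}{\sqrt{2\pi}}
\int_\R g(iy-\sigma\xi)\,e^{-\Delta_s(i\xi)}\,d\xi.
\end{equation}
By the two lemmas and dominated convergence,
\begin{equation}\label{L1}
e^{-\Delta_s(i\xi)}\to e^{-\xi^2/2}\quad\text{in }L^1(\R).
\end{equation}
Taking $g=1$, we obtain \eqref{A}.

Next we use the classical bound
$|g(x+iy)|\le(4\pi y)^{-1/p}\|g\|_p$.\footnote{For $p=2$, apply the
Cauchy--Schwarz inequality to Cauchy's formula. For other finite $p$, apply
the case $p=2$ to $(g/b)^{p/2}$, where $b$ is the Blaschke product with the
zeros of $g$.}
Together with \eqref{main} and \eqref{L1}, it gives the upper estimate in
\eqref{B}. For the lower estimate take
\[
g(z)=(4\pi y)^{-1/p}\Big(\frac{2iy}{z+iy}\Big)^{2/p},\qquad\|g\|_p=1.
\]
Then $(4\pi y)^{1/p}g(iy-\sigma\xi)=(1+i\sigma\xi/(2y))^{-2/p}$. This has
modulus at most $1$, and it tends to $1$ for each $\xi$ by \eqref{scales}.
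So \eqref{main} and \eqref{L1} give the lower estimate as well, and
\eqref{B} is proved.

Since $1\le\sigma\le y$ for small $s$, relation \eqref{B} implies
$\log\rpW(s)=-Q(s)+O(\log y)$. Now \eqref{C} and \eqref{D} follow from
\eqref{logy}. $\Box$

\section{Proof of Theorem~\ref{T2}}

Assume (iv-a), so that $n(t)=t\phi'(t+0)$ is non-decreasing. We shall prove
that, for small $s$,
\begin{equation}\label{two}
c\,y^{-2}e^{Q(s)}\le\lW(s)\le10\,\sigma e^{Q(s)}.
\end{equation}
By \eqref{scales} and \eqref{logy}, this implies the theorem.

\subsection{The upper bound}

For $0<\theta<\pi$, the function
\[
\log|W(e^{\tau+i\theta})|=\frac{\sin\theta}\pi
\int_\R\frac{\phi(e^\tau t)\,dt}{|t-e^{i\theta}|^2}
\]
is convex in $\tau$ by (iv-a). Being harmonic in $(\tau,\theta)$, it is
concave in $\theta$. It is also symmetric about $\theta=\pi/2$. Hence
\begin{equation}\label{max}
\log|W(z)|\le q(|z|),\qquad z\in\C_+.
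\end{equation}
If $\|f\|_{B(W)}\le1$, then $|f(z)|$ and $|f(\bar z)|$ are at most $|W(z)|$
in $\C_+$. So $|f(z)|\le e^{q(|z|)}$ for all $z\ne0$, and \eqref{Lap} gives
\[
\lW(s)\le\int_0^\infty e^{q(r)-sr}\,dr
=\sigma e^{Q(s)}\int_{-y/\sigma}^\infty e^{\Delta_s(\xi)}\,d\xi.
\]
For real $\xi$, the function $\Delta_s$ is concave and has its maximum,
equal to $0$, at the origin. By Lemma~\ref{gauss},
$\Delta_s(\pm1)\le-1/4$ for small $s$. Therefore
$\Delta_s(\xi)\le-|\xi|/4$ for $|\xi|\ge1$, and the last integral is at most
$10$.

\subsection{The lower bound}

Put
\[
m_k=\sup_{t>0}t^ke^{-\phi(t)},\qquad
G_N(x)=\sum_{k=0}^N\frac{x^{2k}}{(k+1)(k+2)\,m_k^2}.
\]
On $\R$ we have $0<G_N\le e^{2\phi}$, and $G_N$ increases with $N$ to a
limit $G$.

\begin{lemma}\label{G}
For all real $x$, $G(x)\ge c\,e^{2\phi(x)}|x+i|^{-4}$.
\end{lemma}

\Proof Since $G$ is even and $G\ge G_0>0$, we may assume $x\ge1$. Let $k$ be
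the integer part of $n(x)$. As $n$ is non-decreasing, $t^ke^{-\phi(t)}$ does
not increase on $[x,\infty)$, while $t^{k+1}e^{-\phi(t)}$ increases on
$(0,x]$. Thus $t^ke^{-\phi(t)}\le x^{k+1}e^{-\phi(x)}$ for all $t\ge1$. For
$t<1$ the left-hand side is at most $1$, which is $e^{\phi(1)}$ times its
value at $t=1$. Hence $m_k\le e^{\phi(1)}x^{k+1}e^{-\phi(x)}$. Also
$k\le n(x)\le Cx$, by \eqref{nint} and the monotonicity of $n$. So the
$k$-th term of the series is at least $c\,e^{2\phi(x)}x^{-4}$. $\Box$

\medskip
Let $E_N(z)=\sqrt{G_N(0)}\prod_j(1-z/z_j)$, where $z_j$ runs over the zeros
of $G_N$ in the lower half-plane, with multiplicities. Then $|E_N|^2=G_N$ on
$\R$. By \eqref{poly}, the polynomial $E_N$ belongs to $B(W)$, and its norm
is at most $1$. Its zeros are symmetric about the imaginary axis, so
$E_N(ir)>0$ for $r>0$. Moreover, $\log|E_N|$ is the Poisson integral of
$\frac12\log G_N$ in $\C_+$. By monotone convergence and Lemma~\ref{G},
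$E_N(ir)$ increases with $N$ to a limit which is at least
$c\,e^{q(r)}(1+r)^{-2}$.

Now apply \eqref{Lap} to $E_N$ with $\psi=-\pi/2$, and let $N\to\infty$.
Since $q$ is increasing,
\[
\lW(s)\ge\lim_{N\to\infty}\int_0^\infty E_N(ir)e^{-sr}\,dr
\ge c\int_y^{y+1}\frac{e^{q(r)-sr}}{(1+r)^2}\,dr
\ge\frac{c\,e^{Q(s)-s}}{(y+2)^2}.
\]
This proves \eqref{two}, and with it the theorem. $\Box$

\begin{thebibliography}{9}

\bibitem{GLT} {\sc T. Grzywny, \L. Le\.zaj and B. Trojan},
{\em Transition densities of subordinators of positive order,}
arXiv:1812.06793.

\bibitem{HW} {\sc I. I. Hirschman and D. V. Widder},
{\em The Convolution Transform,}
Princeton Univ. Press, Princeton, 1955.

\bibitem{MS} {\sc V. Matsaev and M. Sodin},
{\em Asymptotics of the Fourier and Laplace transforms in weighted spaces of
analytic functions,} arXiv:math/0111037. Journal version: Algebra i Analiz
{\bf 14} (2002), no.~4, 107--140; St. Petersburg Math. J. {\bf 14} (2003),
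615--640.

\end{thebibliography}
\end{document}
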